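\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\p}{\mathfrak p}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\rmG}{\mathrm G}
\newcommand{\rmH}{\mathrm H}
\newcommand{\rmS}{\mathrm S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pd}{pd}

\begin{document}

\title{A purity theorem for Sally modules of arbitrary rank}
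\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an $\m$-primary ideal in a $d$-dimensional Cohen--Macaulay local ring $(A,\m)$ containing a field, and let $s=e_1(I)-e_0(I)+\ell_A(A/I)$ be the rank of its Sally module $S$. We show that if $d>2s^{3/2}$ and $S$ is generalized Cohen--Macaulay, then the associated graded ring of the Ratliff--Rush closure of $I$ has depth at least $d-1$. When $I$ is integrally closed, the non-Cohen--Macaulay locus of $S$ is either empty or of codimension at most $2s^{3/2}$. In both statements the exponent $3/2$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}

We study how small the non-Cohen--Macaulay locus of a Sally module of given rank can be.

Let $(A,\m)$ be a Cohen--Macaulay local ring of dimension $d\ge 2$ with infinite residue field $k$. Fix an $\m$-primary ideal $I$ and a minimal reduction $Q=(a_1,\dots,a_d)$ of $I$. The Hilbert coefficients $e_i=e_i(I)$ are defined by
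$$\ell_A(A/I^{n+1})=\sum_{i=0}^d(-1)^ie_i\binom{n+d-i}{d-i}\qquad(n\gg0).$$
Write
$$R=A[It],\qquad T=A[Qt],\qquad G=\rmG(I)=\bigoplus_{n\ge0}I^n/I^{n+1},$$
and let $M=\m T+T_+$. The ring $B=T/\m T$ is a polynomial ring in $d$ variables over $k$. The Sally module, due to Vasconcelos \cite{V}, is the graded $T$-module
$$S=\rmS_Q(I)=IR/IT=\bigoplus_{n\ge1}I^{n+1}/Q^nI.$$
Its multiplicity, which we call its \emph{rank}, is
$$s=e_1-e_0+\ell_A(A/I).$$
We denote by $\tilde I=\bigcup_n(I^{n+1}:I^n)$ the Ratliff--Rush closure of $I$ \cite{RR}.

A central problem is to decide from numerical data when $\depth G\ge d-1$, since the Hilbert function of $I$ is then determined by the lengths $\ell_A(I^{n+1}/QI^n)$. Sally's conjecture, proved by Rossi--Valla \cite{RV} and Wang \cite{W}, is a statement of this kind. In terms of the rank, Northcott \cite{N} showed that $s\ge0$, and Huneke \cite{Hu} and Ooishi \cite{O} showed that $s=0$ exactly when $I^2=QI$. The case $s=1$ was taken up by Sally \cite{S} and completed as follows.

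\begin{thm}[Goto--Nishida--Ozeki \cite{GNO2}]\label{gno}
One has $s=1$ if and only if $S$ is isomorphic to an ideal of $B$ generated by $c$ independent linear forms, $1\le c\le d$. If $c=1$, then $\depth G\ge d-1$. If $c\ge2$, then $\depth G=d-c$. If $c=d$, then $\tilde I^2=Q\tilde I$.
\end{thm}

Ozeki and Rossi \cite{OR} found a similar description for integrally closed ideals with $s=\ell_A(I^2/QI)+1$. No such list can be expected in general. Kumashiro \cite{K} has shown that every finitely generated graded submodule of $B^n$ with no element of degree zero becomes a Sally module after a free summand is added. He has also shown that, for each fixed $s\ge2$, the number of possible tuples $(e_2,\dots,e_d)$ grows faster than any polynomial in $d$.

One feature of Theorem \ref{gno} does persist. In rank one, $S$ is Cohen--Macaulay away from $M$ only for $c=1$ and $c=d$, and in both cases $\depth\rmG(\tilde I)\ge d-1$. Our main theorem extends this to every rank.

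\begin{thm}\label{main}
Assume that $A$ contains a field and that $d>2s^{3/2}$. Then the conditions below are equivalent.
\begin{itemize}
\item[(1)] $\rmH^i_M(G)$ has finite length for all $i<d-1$.
\item[(2)] $\rmH^i_M(S)$ has finite length for all $i<d$.
\item[(3)] $\depth\rmG(I^n)\ge d-1$ for some $n\ge1$.
\item[(4)] $\depth\rmG(\tilde I)\ge d-1$.
\end{itemize}
Suppose that they hold, and put $v_0=\ell_A(\tilde I/I)$ and $v_n=\ell_A(\tilde I^{n+1}/Q\tilde I^n)$ for $n\ge1$. Then $\sum_nv_n=s$, and we have the following.
\begin{itemize}
\item[(i)] $S$ has finite colength in a Cohen--Macaulay graded $T$-module with Hilbert series $\sum_nv_nz^n/(1-z)^d$.
\item[(ii)] $e_i=\sum_n\binom n{i-1}v_n$ for $2\le i\le d$. In particular $e_i\ge0$, and $e_i=0$ for $i>s+1$.
\end{itemize}
\end{thm}

Condition (1) holds whenever the blow-up $\Proj R$ is Cohen--Macaulay. By (ii), at most $2^s$ tuples $(e_2,\dots,e_d)$ occur under the conditions of the theorem, however large $d$ is.

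Theorem \ref{main} rests on the following purity theorem, in which $d$ is arbitrary. Its hypothesis $\ell_A(I^2/QI)\le s$ holds for every integrally closed ideal, and in particular for $I=\m$ (\cite{EV,GR}; see also \cite[Section 2]{OR}).

\begin{thm}\label{purity}
Assume that $A$ contains a field and that $\ell_A(I^2/QI)\le s$. If $\depth G\le d-2$, then the non-Cohen--Macaulay locus of $S$ has codimension at most $2s^{3/2}$ in the support of $S$.
\end{thm}

The exponent cannot be lowered. In Section 5 we construct, for infinitely many $s$, a ring of dimension $d>\frac{\sqrt2}{3}s^{3/2}$ whose maximal ideal has a Sally module of rank $s$ satisfying (2), while $\depth G=0$. We do not know the best constant between $\sqrt2/3$ and $2$, and our method does not apply in mixed characteristic.

Under condition (2), $S$ defines a vector bundle of rank $s$ on $\PP^{d-1}$, and Theorem \ref{main} implies that this bundle splits. The result is thus related to the Babylonian tower theorems of Barth--Van de Ven \cite{BV} and Sato \cite{Sa}. From that circle of ideas we borrow the device of passing to a subvariety on which a filtration has constant ranks. Our use of lines of high contact is in the spirit of Ran \cite{Ra}. On the algebraic side we use the filtration of $S$ introduced by Vaz Pinto \cite{VP}, and the endomorphisms of $S$ with which Kumashiro \cite{K} proved Rossi's conjecture in equal characteristic zero. The new point is that these endomorphisms control the Chern classes of the quotients in Vaz Pinto's filtration (Proposition \ref{roots}).

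Section 2 collects known facts. Section 3 contains the proofs of Theorems \ref{main} and \ref{purity}, Section 4 gives three consequences, and Section 5 is devoted to the example.

From now on $A$ contains a field. Theorems \ref{main} and \ref{purity} are unaffected by a flat local extension $A\to A'$ for which $\m A'$ is maximal. In Sections 2 and 3 we therefore assume that $A$ is complete and that $k$ is an algebraically closed coefficient field. We identify $B$ with the subring $k[X_1,\dots,X_d]$ of $T$, where $X_i=a_it$, and put $\PP=\Proj B$. Points are closed, and subvarieties are closed, reduced and irreducible. The zero module counts as free and as Cohen--Macaulay.

\section{Auxiliary results}

Consider the graded $B$-modules
$$F=A[t]/IT=\bigoplus_{n\ge0}A/Q^nI,\qquad N=A[t]/IR=\bigoplus_{n\ge0}A/I^{n+1}.$$
The second was studied by Puthenpurakal \cite{P}. They fit into an exact sequence
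$$0\to S\to F\to N\to0.$$

\begin{lem}\label{basic}
\begin{itemize}
\item[(1)] $F$ is a graded free $B$-module with basis in degrees $\ge0$, and $T/IT=(A/I)\otimes_kB$ is a direct summand of $F$.
\item[(2)] $S$ is a finitely generated torsionfree $B$-module of rank $s$. We have $[S/B_+S]_n=I^{n+1}/QI^n$ for $n\ge1$, and for $n\ge0$
$$\ell_A(A/I^{n+1})=e_0\binom{n+d}d-\bigl(e_0-\ell_A(A/I)\bigr)\binom{n+d-1}{d-1}-\ell_A(S_n).$$
\item[(3)] $S$ is $B$-free if and only if $\depth G\ge d-1$.
\item[(4)] If $\p\in\Spec B$ and $\pd_{B_\p}G_\p\le1$, then $S_\p$ is $B_\p$-free.
\end{itemize}
\end{lem}

\begin{proof}
(1) This is \cite[Proposition 2.6]{K}. Read nonpositive powers of an ideal as $A$. Then $F$ is the union of the submodules $\bigoplus_nQ^{n-h}/Q^nI$, $h\ge0$. The first of these is $T/IT$, and the successive quotients are the free modules $\rmG(Q)(-h)$.

(2), (3) See \cite{V} and \cite[Proposition 2.2]{GNO1}. The rank is read off from the displayed formula.

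(4) The module $N$ is the union of the submodules $\bigoplus_nI^{n-h}/I^{n+1}$, whose successive quotients are the $G(-h)$. So $N_\p$ has flat dimension at most one, and $S_\p$ is flat by (1).
\end{proof}

Let $\cS,\cF,\cN$ be the sheaves on $\PP$ associated with $S,F,N$. The non-Cohen--Macaulay locus of $S$ is its nonfree locus in $\Spec B$, and condition (2) of Theorem \ref{main} says that $\cS$ is locally free. Since $S$ lies in a finitely generated free summand of $F$, there is a dense open set $\Omega\subseteq\PP$ on which $\cS$ is a subbundle of $\cF$.

We shall make constant use of the standard graded $k$-algebra
$$H=k\oplus I/Q\oplus I^2/QI\oplus I^3/QI^2\oplus\cdots.$$
Note the shift of degrees: $H_{n+1}=[S/B_+S]_n$ for $n\ge1$.

\begin{lem}[{\cite[Lemma 3.1]{K}}]\label{operator}
For each $x\in I$ there is a graded $B$-linear map $\delta_x:S\to S(1)$ which induces multiplication by $x$ from $H_{n+1}$ to $H_{n+2}$ for every $n\ge1$.
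\end{lem}

\begin{proof}
Choose a graded $B$-linear section $\sigma$ of the projection $\pi:A[t]\to F$, and put $\delta_x(u)=\pi(xt\,\sigma(u))$. If $u=\pi(yt^n)$ with $y\in I^{n+1}$ and $n\ge1$, then $\sigma(u)=(y+y')t^n$ with $y'\in Q^nI$. Hence $x(y+y')\in I^{n+2}$ and $xy'\in QI^{n+1}$.
\end{proof}

\begin{lem}\label{rr}
We have $\rmH^0(\PP,\cS)=\tilde I/I$. The sheaf $\cS$ is the direct sum of $(\tilde I/I)\otimes_k\cO_\PP$ and the sheaf associated with $\rmS_Q(\tilde I)$.
\end{lem}

\begin{proof}
As $d\ge2$, we have $\rmH^0(\PP,\cF)=A/I$. An element $z\in A$ gives the zero section of $\cN$ exactly when $Q^nz\subseteq I^{n+1}$ for $n\gg0$. Since $Q$ is a reduction of $I$, this means $z\in\tilde I$.

Replacing $I$ by $\tilde I$ does not change $\cN$, because $\tilde I^n=I^n$ for $n\gg0$ \cite{RR}. It replaces $F$ by its quotient modulo $(\tilde I/I)\otimes_kB$, which is a direct summand of $F$. The second assertion follows.
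\end{proof}

Finally we recall three classical theorems.

\begin{thm}\label{classical}
Let $E$ be a standard graded $k$-algebra.
\begin{itemize}
\item[(1)] \textup{(Macaulay; see \cite[Theorem 4.2.10]{BH})} If $n\ge1$ and $\dim_kE_n\le n$, then $\dim_kE_{n+1}\le\dim_kE_n$.
\item[(2)] \textup{(Eakin--Sathaye \cite{ES})} If $\dim_kE_2<\binom{m+2}2$, then $E_2=x_1E_1+\dots+x_mE_1$ for some $x_1,\dots,x_m\in E_1$.
\item[(3)] \textup{(Horrocks \cite{Ho})} A vector bundle on $\PP$ is a direct sum of line bundles if its restriction to some linear subspace of dimension at least two is.
\end{itemize}
\end{thm}

\section{Proofs of Theorems \ref{main} and \ref{purity}}

We prove Theorem \ref{purity} first. Until the end of its proof we assume $S\ne0$ and fix a linear subspace $\Pi\subseteq\PP$ of dimension $q$ such that
\begin{center}
$\Pi$ meets $\Omega$, and $\cS$ is locally free at every point of $\Pi$.
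\end{center}

For $j\ge0$ let $\cC_j$ be the sheaf associated with $S/(BS_1+\dots+BS_j)$; these are the modules of \cite{VP}. Thus $\cC_0=\cS$ and $\cC_j=0$ for $j\gg0$, and there are exact sequences
$$H_{j+1}\otimes_k\cO(-j)\to\cC_{j-1}\to\cC_j\to0\qquad(j\ge1).$$
For a subvariety $Z\subseteq\Pi$ and $j\ge1$, let $H(Z)_{j+1}$ be the image of
$$H_{j+1}\to\rmH^0\bigl(Z,\cC_{j-1}(j)|_Z\bigr),$$
and let $h_j(Z)$ be its dimension. Put $H(Z)_i=H_i$ for $i=0,1$.

The map $\delta_x$ induces a map $\cC_{j-1}\to\cC_j(1)$, which carries the section defined by $y\in H_{j+1}$ to the one defined by $xy\in H_{j+2}$. Hence the kernel of $H\to H(Z)$ is an ideal, and $H(Z)$ is a standard graded $k$-algebra. In particular, if $h_j(Z)=0$, then $h_i(Z)=0$ for all $i\ge j$, and so $\cC_{j-1}|_Z=0$.

We call $Z$ \emph{$j$-good} if, for $1\le i\le j$, no nonzero element of $H(Z)_{i+1}$ vanishes at a point of $Z$. In this case we have exact sequences of vector bundles
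$$0\to\cO_Z(-i)^{h_i(Z)}\to\cC_{i-1}|_Z\to\cC_i|_Z\to0\qquad(1\le i\le j).$$
Every $Z$ is $0$-good, and a subvariety of a $j$-good variety is $j$-good.

\begin{lem}\label{free}
If some subvariety $Z\subseteq\Pi$ of positive dimension is $j$-good and $\cC_j|_Z=0$, then $S$ is free.
\end{lem}

\begin{proof}
Lifting bases of $H(Z)_2,\dots,H(Z)_{j+1}$ to $S$, we obtain a graded map
$$\varphi:L=\bigoplus_{i=1}^sB(-n_i)\to S$$
which is an isomorphism on the fibres over $Z$. The module $(\bigwedge^sS)^{**}$ is free of rank one, so $\det\varphi$ is a homogeneous polynomial. It has no zero on $Z$, and is therefore a nonzero constant. Thus $\varphi$ is an isomorphism at all primes of height at most one. We get $L\subseteq S\subseteq S^{**}=L$.
\end{proof}

The next proposition disposes of the degrees in which $H(\Pi)$ is small.

\begin{prop}\label{thin}
Let $j\ge1$, suppose that $\Pi$ is $(j-1)$-good, and put $\rho=\rank\cC_{j-1}|_\Pi$. If $h_j(\Pi)\le j+1$ and $q>j\rho$, then $S$ is free.
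\end{prop}

\begin{proof}
We consider pairs $(Z,i)$ such that $i\ge j$, $Z$ is $(i-1)$-good and $h_i(Z)\le j+1$. Starting from $(\Pi,j)$, we apply one of the following steps for as long as $\cC_{i-1}|_Z\ne0$.

(a) If $Z$ is $i$-good, pass to $(Z,i+1)$. Since $\dim_kH(Z)_{i+1}\le i+1$, Theorem \ref{classical}(1) gives $h_{i+1}(Z)\le h_i(Z)$.

(b) If $Z$ is not $i$-good, some nonzero $y\in H(Z)_{i+1}$ has a zero on $Z$. Let $Z'$ be an irreducible component of its zero set, and pass to $(Z',i)$. As $y$ is a section of a vector bundle of rank at most $\rho$, we have $\dim Z'\ge\dim Z-\rho$. Clearly $h_i(Z')<h_i(Z)$. Also $h_i(Z')\ge1$, because $\cC_{i-1}|_{Z'}\ne0$.

The number $h_i(Z)$ never increases, and in step (b) it drops but remains positive. So (b) occurs at most $j$ times. The process ends because $\cC_i=0$ for $i\gg0$. The last variety has dimension at least $q-j\rho>0$, and Lemma \ref{free} applies to it.
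\end{proof}

In the remaining degrees we cannot afford to cut down $\Pi$. We use Chern classes instead, and refer to \cite{F} for their basic properties.

\begin{prop}\label{roots}
Assume that $\ell_A(I^2/QI)\le s$ and $q\ge\lfloor2s^{3/2}\rfloor$. Let $j\ge1$, and suppose that $\Pi$ is $(j-1)$-good and that $\cC=\cC_{j-1}|_\Pi$ has rank $\rho\ge1$. Then $c_\rho(\cC(i))\ne0$ for every integer $i<j$.
\end{prop}

\begin{proof}
Let $w=\dim_kH_2$, so that $1\le w\le s$. Define $m\ge1$ by $\binom{m+1}2\le w<\binom{m+2}2$. Then $(m+1)^2\le2m(m+1)\le4s$, whence
\begin{equation}\label{count}
w+ms\le(m+1)s\le q.
\end{equation}
By Theorem \ref{classical}(2) there are $x_1,\dots,x_m\in I$ with $H_{n+1}=\sum_lx_lH_n$ for all $n\ge1$. Put $\delta_l=\delta_{x_l}$. By Nakayama's lemma, $S$ is generated over $B$ by the images of $S_1$ under words in $\delta_1,\dots,\delta_m$. At a point of $\Pi$, after trivializing $\cO(1)$, the $\delta_l$ act on the fibre of $\cS$. We obtain:
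\begin{itemize}
\item[$(*)$] no hyperplane in a fibre of $\cS|_\Pi$ contains the image of $S_1$ and is stable under all of $\delta_1,\dots,\delta_m$.
\end{itemize}

Let $Y\to\Pi$ be the bundle of one-dimensional quotients of $\cC$, and let $\lambda:\cC\to\cL$ be the universal quotient; we omit pull-backs from the notation. Put $\eta=c_1(\cO(1))$ and $\zeta=c_1(\cL)$. Write $c_l(\cC^\vee)=b_l\eta^l$ with $b_l\in\mathbb Z$, and set
$$P(z,u)=\sum_{l=0}^\rho b_lz^{\rho-l}u^l.$$
The Chow ring of $Y$ is
$$\mathbb Z[\zeta,\eta]/\bigl(\eta^{q+1},\,P(\zeta,\eta)\bigr).$$
So a form in $\zeta,\eta$ of degree at most $q$ which vanishes on $Y$ is divisible by $P$ as a polynomial.

If $j\ge2$, put $\cD=\cC_{j-2}|_\Pi$ and $h=h_{j-1}(\Pi)$. If $j=1$, put $\cD=\cC$ and $h=0$. In both cases there is an exact sequence
$$0\to\cO(1-j)^h\to\cD\to\cC\to0,$$
and each $\delta_l$ induces a map $\cD\to\cC(1)$. Let $\cK=\ker(\cD\to\cL)$, and let $\theta$ be the top Chern class of $\cK^\vee\otimes\cL(1)$. The exact sequence
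$$0\to\cO(1)\to\cD^\vee\otimes\cL(1)\to\cK^\vee\otimes\cL(1)\to0$$
gives
$$\eta\,\theta=(\zeta+j\eta)^h\,P(\zeta+\eta,\eta),$$
a form of degree $h+\rho\le s$.

The restrictions of $\lambda\circ\delta_1,\dots,\lambda\circ\delta_m$ to $\cK$ are $m$ sections of $\cK^\vee\otimes\cL(1)$. At a common zero, the kernel of $\cS\to\cL$ is a hyperplane stable under all the $\delta_l$. If $j\ge2$, this hyperplane contains the image of $S_1$. By $(*)$ there is then no common zero, and $\theta^m=0$. If $j=1$, we add the $w$ sections of $\cL(1)$ obtained by applying $\lambda$ to a basis of $S_1$. Again there is no common zero, and $(\zeta+\eta)^w\theta^m=0$.

Multiply these relations by $\eta^m$. By \eqref{count} the resulting forms have degree at most $q$. Hence in both cases the polynomial $p(z)=P(z,1)$ divides
$$(z+j)^a\,p(z+1)^m$$
for some $a\ge0$. Thus, if $z_0$ is a root of $p$, then either $z_0=-j$ or $z_0+1$ is again a root. As $p$ has only finitely many roots, each of them is an integer $\le-j$. Therefore
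$$c_\rho(\cC(i))=(-1)^\rho p(-i)\,\eta^\rho\ne0\qquad\text{for }i<j.\qedhere$$
\end{proof}

\begin{prop}\label{thick}
In the situation of Proposition \ref{roots}, assume in addition that $q>(j+1)\rho$. Then $\Pi$ is $j$-good.
\end{prop}

\begin{proof}
Suppose not. Then some $y\in S_j$ defines a nonzero section $\bar y$ of $\cC(j)$ which has a zero on $\Pi$.

For a subvariety $Z\subseteq\Pi$ let $\widehat Z\subseteq k^d\setminus\{0\}$ be the punctured cone over $Z$. We identify sections of $\cC(i)|_Z$ with sections over $\widehat Z$ of the pull-back of $\cC$ which are homogeneous of degree $i$. Choose $\omega\in\widehat\Pi$ with $[\omega]\in\Omega$ and $\bar y(\omega)\ne0$, and consider the maps
$$\gamma_b:\widehat Z\times\Spec k[\eps]/(\eps^b)\to\widehat\Pi,\qquad(\xi,\eps)\mapsto\xi+\eps\omega.$$
They respect the gradings if $\eps$ is given degree one. We say that $Z$ \emph{has contact $b$} if $\gamma_b^*\bar y=0$. In that case $\gamma_{b+1}^*\bar y=\eps^bg$ for a section $g$ of $\cC(j-b)|_Z$, and every subvariety on which $g$ vanishes has contact $b+1$.

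We construct subvarieties $Z_b$ having contact $b$ and dimension at least $q-b\rho$, for $1\le b\le j+1$. Let $Z_1$ be a component of the zero set of $\bar y$. Suppose that $Z_b$ is given and $b\le j$. Then $\dim Z_b>\rho$. By Proposition \ref{roots}, $c_\rho(\cC(j-b))$ is a nonzero multiple of $\eta^\rho$, so it remains nonzero on $Z_b$. Hence the section $g$ has a zero on $Z_b$, and we take for $Z_{b+1}$ a component of its zero set. In the end $Z=Z_{j+1}$ has contact $j+1$ and positive dimension.

Since $\Pi$ is $(j-1)$-good, there are homogeneous elements $u_1,\dots,u_{s-\rho}\in S$, of degrees $n_i<j$, which form a basis of $\ker(\cS|_\Pi\to\cC)$ at every point of $\Pi$. As $Z$ has contact $j+1$, we can write uniquely
$$y(\xi+\eps\omega)\equiv\sum_if_i(\xi,\eps)\,u_i(\xi+\eps\omega)\pmod{\eps^{j+1}},\qquad f_i=\sum_{l=0}^jf_{il}(\xi)\,\eps^l,$$
where $f_{il}$ is a regular function on $\widehat Z$, homogeneous of degree $j-n_i-l$. Because $Z$ is a projective variety of positive dimension, $f_{il}=0$ for $l>j-n_i$.

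Fix $\xi\in\widehat Z$. It is not proportional to $\omega$, since $\bar y(\xi)=0$. The expression
$$\tau(\eps)=y(\xi+\eps\omega)-\sum_if_i(\xi,\eps)\,u_i(\xi+\eps\omega)$$
is a section of $\cS$ along the affine line $\eps\mapsto\xi+\eps\omega$, and it vanishes to order at least $j+1$ at $\eps=0$. By Lemma \ref{basic}(1), the coordinates of an element of $S_n$ in a homogeneous basis of $F$ are forms of degree at most $n$. So the coordinates of $\tau$ are polynomials in $\eps$ of degree at most $j$, and they must be zero.

The projective line through $[\xi]$ and $[\omega]$ meets $\Omega$, so $\cS\to\cF$ is injective on it. Thus $\tau=0$, and $\bar y$ vanishes on the whole line. This contradicts $\bar y(\omega)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{purity}]
By Lemma \ref{basic}(3), $S$ is not free. Suppose that its nonfree locus has codimension greater than $q=\lfloor2s^{3/2}\rfloor$. Then $q\le d-1$, and a general linear subspace $\Pi$ of dimension $q$ satisfies our standing assumptions. If $s=1$, then $h_1(\Pi)\le1$ and $q=2$, so Proposition \ref{thin} with $j=1$ shows that $S$ is free. Hence $s\ge2$.

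Let $j\ge1$ be the largest integer such that $\Pi$ is $(j-1)$-good and $h_i(\Pi)\ge i+2$ for $1\le i<j$. The rank of $\cC_{j-1}|_\Pi$ is
$$\rho=s-\sum_{i<j}h_i(\Pi),$$
and $\rho\ge1$ by Lemma \ref{free}. We claim that $q>(j+1)\rho$. For $j=1$ this follows from $2s^{3/2}\ge2s+1$. For $j\ge2$ we have $\rho<s$ and
$$2s\ge2+2\sum_{i=1}^{j-1}(i+2)=j^2+3j-2\ge(j+1)^2-1.$$
So $j+1\le2\sqrt s$, and $q\ge(j+1)s>(j+1)\rho$.

As $S$ is not free, Proposition \ref{thin} now gives $h_j(\Pi)\ge j+2$. By Proposition \ref{thick}, $\Pi$ is $j$-good. This contradicts the choice of $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$. By local duality, (1) says that $\pd_{B_\p}G_\p\le1$ for all graded primes $\p\ne B_+$. So $\cS$ is locally free by Lemma \ref{basic}(4).

$(2)\Rightarrow(4)$. We show by induction on $s$ that $\rmS_Q(\tilde I)$ is free. If $I\ne\tilde I$, then by Lemma \ref{rr} the ideal $\tilde I$ satisfies (2) and its Sally module has smaller rank. Since $\tilde I$ is Ratliff--Rush closed, the induction hypothesis gives the claim.

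So let $I=\tilde I$, that is, $\rmH^0(\PP,\cS)=0$. The nonfree locus of $S$ is contained in $\{B_+\}$, which has codimension $d>2s^{3/2}$. By Theorem \ref{purity} it is enough to prove that $\dim_kS_1\le s$. This is clear for $s=0$. For $s=1$ it holds because $\cS$ is a line bundle without sections.

Suppose that $s\ge2$ and $\dim_kS_1>s$. Fix a point of $\Omega$, and choose a nonzero $y\in S_1$ which vanishes there. The coefficients of $y$ on the basis elements of $F$ of degree one are constants, so they are zero. After a $k$-linear change of $a_1,\dots,a_d$ we may therefore write
$$y=X_1z_1+\dots+X_cz_c$$
with $c\ge1$ and linearly independent $z_1,\dots,z_c\in F_0$. Let $\Lambda\subseteq\PP$ be defined by $X_1=\dots=X_c=0$. On $\Omega$, the zero set of the section $y$ of $\cS(1)$ is $\Lambda\cap\Omega$, which is nonempty. Hence $c\le s$.

It follows that $y$ vanishes on all of $\Lambda$. The conormal bundle of $\Lambda$ is $\cO_\Lambda(-1)^c$, so the normal derivative of $y$ consists of $c$ sections of $\cS|_\Lambda$. Their images in $\cF|_\Lambda$ are $z_1,\dots,z_c$. Thus
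$$a:=\dim_k\rmH^0(\Lambda,\cS|_\Lambda)\ge c.$$

Put $A'=A/(a_1,\dots,a_c)$, $I'=IA'$ and $Q'=QA'$. The modules $F$ and $N$ of $I'$ are obtained from those of $I$ by factoring out $X_1,\dots,X_c$. So the sheaf associated with $\rmS_{Q'}(I')$ is the image of $\cS|_\Lambda\to\cF|_\Lambda$. This map is injective because $\Lambda$ meets $\Omega$. By Lemma \ref{rr}, the bundle $\cS|_\Lambda$ is the direct sum of $\cO_\Lambda^a$ and the sheaf associated with $\rmS_{Q'}(\widetilde{I'})$. The latter has rank $s-a<s$, and
$$\dim A'=d-c>2s^{3/2}-c\ge2(s-a)^{3/2},\qquad d-c\ge3.$$
By induction $\cS|_\Lambda$ is a direct sum of line bundles. By Theorem \ref{classical}(3) so is $\cS$, and one of its summands is trivial since $a\ge1$. This contradicts $\rmH^0(\PP,\cS)=0$.

$(4)\Rightarrow(3)$. Choose $b_1,\dots,b_{d-1}\in\tilde I$ such that $t^{-1},b_1t,\dots,b_{d-1}t$ is a regular sequence on $A[\tilde It,t^{-1}]$. The $n$-th powers of these elements form a regular sequence on the direct summand $A[\tilde I^nt^n,t^{-n}]$. Hence $\depth\rmG(\tilde I^n)\ge d-1$ for all $n\ge1$, and $\tilde I^n=I^n$ for $n\gg0$.

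$(3)\Rightarrow(1)$. Condition (1) says that $\Proj G$ has depth at least $d-2$ at all closed points. Equivalently, the blow-up $\Proj R$ has depth at least $d-1$ at all closed points. The ideals $I$ and $I^n$ have the same blow-up, and $I^n$ satisfies (1) by assumption.

It remains to prove the last assertions. Put $\tilde S=\bigoplus_{n\ge0}\tilde I^{n+1}/Q^nI$. Then $\tilde S/S$ has finite length, and there is an exact sequence
$$0\to(\tilde I/I)\otimes_kB\to\tilde S\to\rmS_Q(\tilde I)\to0.$$
As $\rmS_Q(\tilde I)$ is free, we get $\tilde S\cong\bigoplus_nB(-n)^{v_n}$. This proves $\sum_nv_n=s$ and (i). The Hilbert polynomial of $B(-n)$, in the variable $r$, is
$$\sum_{i=1}^d(-1)^{i-1}\binom n{i-1}\binom{r+d-i}{d-i},$$
so the formula in (ii) follows from Lemma \ref{basic}(2). Finally, if $n\ge1$ and $v_n=0$, then $v_{n+1}=0$. Hence $v_n=0$ for $n>s$, and $e_i=0$ for $i>s+1$.
\end{proof}

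\section{Consequences}

Our first corollary says that, for integrally closed ideals, the inequality $\depth G\ge d-1$ can be tested in a codimension which does not depend on $d$.

\begin{cor}
Let $I$ be integrally closed. If $\depth G_P\ge\dim G_P-1$ for every prime $P$ of $G$ of height at most $2s^{3/2}$, then $\depth G\ge d-1$.
\end{cor}

\begin{proof}
We may assume that $A$ is complete, so that $B\subseteq T$. The ring $G$ is equidimensional and finite over $B$, so a prime of $G$ has the same height as its contraction to $B$. The hypothesis therefore gives $\pd_{B_\p}G_\p\le1$ for all $\p\in\Spec B$ of height at most $2s^{3/2}$. Now apply Lemma \ref{basic}(4) and Theorem \ref{purity}.
\end{proof}

Sally's conjecture concerns the case $\ell_A(\m^2/Q\m)=1$. When this length is two, the bound of Theorem \ref{purity} can be replaced by a linear one.

\begin{cor}
If $\ell_A(I^2/QI)\le2$ and $\depth G\le d-2$, then the non-Cohen--Macaulay locus of $S$ has codimension at most $s+1$. In particular, suppose that $A$ has embedding dimension $e_0(\m)+d-3$, that $\Proj\rmG(\m)$ is Cohen--Macaulay, and that $d\ge e_1(\m)-e_0(\m)+3$. Then $\depth\rmG(\m)\ge d-1$.
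\end{cor}

\begin{proof}
We may work in the setting of Section 3. If the codimension were at least $s+2$, we could apply Proposition \ref{thin} with $j=1$ to a general $\Pi$ of dimension $s+1$, and $S$ would be free. In the second assertion $\ell_A(\m^2/Q\m)=2$ and $d\ge s+2$, and $\cS$ is locally free by Lemma \ref{basic}(4).
\end{proof}

Rossi \cite{Ro} proved that $I^{s+2}=QI^{s+1}$ when $d\le2$. Her conjecture that this holds for all $d$ was proved in \cite{GNO2} for $s=1$, and in \cite{K} when $A$ contains a field of characteristic zero or greater than $s$. Combined with Theorem \ref{main}, her determinant argument gives the following, in every characteristic.

\begin{cor}
Under the assumptions and the equivalent conditions of Theorem \ref{main}, we have $I^{s+2}=QI^{s+1}$.
\end{cor}

\begin{proof}
Again we work in the setting of Section 3. Let $z_1,\dots,z_s\in\bigoplus_n\tilde I^{n+1}t^n$ be homogeneous elements lifting a $B$-basis of $\tilde S$. Given $x_1,\dots,x_s\in I$, there are homogeneous $b_{ij}\in B$ with
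$$x_it\,z_i-\sum_jb_{ij}z_j\in B_+IT\subseteq B_+IR.$$
Let $\Delta\in R$ be the determinant of $\operatorname{diag}(x_1t,\dots,x_st)-(b_{ij})$. Then $\Delta z_j\in B_+IR$ for all $j$. The principal minors of $(b_{ij})$ of size $l$ lie in $B_l$, so $\Delta\equiv x_1\cdots x_st^s$ modulo $B_+R$.

For $y\in I^2$ we have $yt\in\sum_jBz_j+B_+IT$, so $\Delta yt\in B_+IR$. Since $yt\in IR$, we conclude that $x_1\cdots x_sy\,t^{s+1}\in B_+IR$. This means $x_1\cdots x_sy\in QI^{s+1}$.
\end{proof}

\section{An example}

The following example shows that the exponent $3/2$ is optimal in both Theorem \ref{main} and Theorem \ref{purity}. It is a variant of the constructions in \cite{GNO2,K}.

\begin{thm}\label{example}
Let $k$ be an infinite field, let $m\ge2$, and put
$$d=\binom{m+2}3,\qquad s=\binom{m+1}2+1.$$
Then $d>\frac{\sqrt2}3s^{3/2}$. There is a $d$-dimensional Cohen--Macaulay local ring $(A,\m)$ with coefficient field $k$, and a minimal reduction $Q$ of $\m$, such that
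$$\rmS_Q(\m)\cong B(-1)^{s-1}\oplus B_+(-1)\quad\text{over }B,\qquad\depth\rmG(\m)=0.$$
Thus $\rmS_Q(\m)$ has rank $s$, and its non-Cohen--Macaulay locus has codimension $d$.
\end{thm}

\begin{proof}
We have $3d=(s-1)(m+2)$ and $(m+2)^2=2s+3m+2\ge2s+8$. As $s\ge4$, it follows that
$$9d^2\ge(s-1)^2(2s+8)>2s^3.$$

Let $D$ be the power series ring over $k$ in $d$ variables $a_\alpha$, indexed by the $\alpha\in\mathbb N^m$ with $|\alpha|=3$, and let $\q$ be its maximal ideal. Put
$$A=D[V_1,\dots,V_m,Y]\big/\bigl(Y^2,\ V_iY,\ V^\alpha-a_\alpha Y\ \big|\ 1\le i\le m,\ |\alpha|=3\bigr),$$
and denote the images of the variables by $v_i$ and $y$.

The defining ideal contains all monomials of degree four in the $V_i$. Modulo these monomials, $Y^2$ and the $V_iY$, the polynomial ring is $D$-free on $Y$ and the $V^\beta$ with $|\beta|\le3$. In that quotient the elements $V^\alpha-a_\alpha Y$ are part of a basis, and they are killed by $Y$ and by every $V_i$. Hence $A$ is $D$-free on $y$ and the $v^\beta$ with $|\beta|\le2$. Since $y$ and the $v_i$ are nilpotent, $A$ is a Cohen--Macaulay local ring of dimension $d$, and $Q=\q A$ is a minimal reduction of $\m$.

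For $n\ge1$ we have
\begin{align*}
\m^{n+1}&=\bigoplus_{|\beta|\le2}\q^{\,n+1-|\beta|}v^\beta\ \oplus\ \q^{\,\max\{n-1,\,1\}}y,\\
Q^n\m&=\q^{\,n+1}\ \oplus\bigoplus_{1\le|\beta|\le2}\q^{\,n}v^\beta\ \oplus\ \q^{\,n}y.
\end{align*}
So each of the $s-1$ monomials $v^\beta$ with $|\beta|=2$ contributes a summand $B(-1)$ to $\rmS_Q(\m)$, and $y$ contributes $B_+(-1)$. Finally $y\notin\m^2$, while $\m y=\q y\subseteq\m^3$. The initial form of $y$ is therefore a nonzero socle element of $\rmG(\m)$.
\end{proof}

\begin{thebibliography}{GNO2}

\bibitem[BV]{BV} W. Barth and A. Van de Ven, \textit{A decomposability criterion for algebraic 2-bundles on projective spaces}, Invent. Math. \textbf{25} (1974), 91--106.

\bibitem[BH]{BH} W. Bruns and J. Herzog, \textit{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem[ES]{ES} P. Eakin and A. Sathaye, \textit{Prestable ideals}, J. Algebra \textbf{41} (1976), 439--454.

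\bibitem[EV]{EV} J. Elias and G. Valla, \textit{Rigid Hilbert functions}, J. Pure Appl. Algebra \textbf{71} (1991), 19--41.

\bibitem[F]{F} W. Fulton, \textit{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[GNO1]{GNO1} S. Goto, K. Nishida and K. Ozeki, \textit{Sally modules of rank one}, Michigan Math. J. \textbf{57} (2008), 359--381.

\bibitem[GNO2]{GNO2} S. Goto, K. Nishida and K. Ozeki, \textit{The structure of Sally modules of rank one}, Math. Res. Lett. \textbf{15} (2008), 881--892.

\bibitem[GR]{GR} A. Guerrieri and M. E. Rossi, \textit{Hilbert coefficients of Hilbert filtrations}, J. Algebra \textbf{199} (1998), 40--61.

\bibitem[Ho]{Ho} G. Horrocks, \textit{Vector bundles on the punctured spectrum of a local ring}, Proc. London Math. Soc. (3) \textbf{14} (1964), 689--713.

\bibitem[Hu]{Hu} C. Huneke, \textit{Hilbert functions and symbolic powers}, Michigan Math. J. \textbf{34} (1987), 293--318.

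\bibitem[K]{K} S. Kumashiro, \textit{Rossi's conjecture and the ubiquity of Sally modules}, arXiv:2612.34256.

\bibitem[N]{N} D. G. Northcott, \textit{A note on the coefficients of the abstract Hilbert function}, J. London Math. Soc. \textbf{35} (1960), 209--214.

\bibitem[O]{O} A. Ooishi, \textit{$\Delta$-genera and sectional genera of commutative rings}, Hiroshima Math. J. \textbf{17} (1987), 361--372.

\bibitem[OR]{OR} K. Ozeki and M. E. Rossi, \textit{The structure of the Sally module of integrally closed ideals}, Nagoya Math. J. \textbf{227} (2017), 49--76.

\bibitem[P]{P} T. J. Puthenpurakal, \textit{Ratliff--Rush filtration, regularity and depth of higher associated graded modules, Part I}, J. Pure Appl. Algebra \textbf{208} (2007), 159--176.

\bibitem[Ra]{Ra} Z. Ran, \textit{On projective varieties of codimension 2}, Invent. Math. \textbf{73} (1983), 333--336.

\bibitem[RR]{RR} L. J. Ratliff and D. Rush, \textit{Two notes on reductions of ideals}, Indiana Univ. Math. J. \textbf{27} (1978), 929--934.

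\bibitem[Ro]{Ro} M. E. Rossi, \textit{A bound on the reduction number of a primary ideal}, Proc. Amer. Math. Soc. \textbf{128} (2000), 1325--1332.

\bibitem[RV]{RV} M. E. Rossi and G. Valla, \textit{A conjecture of J. Sally}, Comm. Algebra \textbf{24} (1996), 4249--4261.

\bibitem[S]{S} J. D. Sally, \textit{Hilbert coefficients and reduction number 2}, J. Algebraic Geom. \textbf{1} (1992), 325--333.

\bibitem[Sa]{Sa} E. Sato, \textit{On the decomposability of infinitely extendable vector bundles on projective spaces and Grassmann varieties}, J. Math. Kyoto Univ. \textbf{17} (1977), 127--150.

\bibitem[V]{V} W. V. Vasconcelos, \textit{Hilbert functions, analytic spread, and Koszul homology}, Contemp. Math. \textbf{159} (1994), 401--422.

\bibitem[VP]{VP} M. Vaz Pinto, \textit{Hilbert functions and Sally modules}, J. Algebra \textbf{192} (1997), 504--523.

\bibitem[W]{W} H.-J. Wang, \textit{On Cohen--Macaulay local rings with embedding dimension $e+d-2$}, J. Algebra \textbf{190} (1997), 226--240.

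\end{thebibliography}
\end{document}
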